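\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

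\begin{document}

\title{Toric stable resolution of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wewers has shown that the stable resolution of a smoothing of a cusp is given by one weighted blow-up of the ambient plane. He suggested that toric modifications should play this role for other singularities. We treat every smoothing of every reduced plane curve singularity, in all characteristics. After a finite separable extension, a finite sequence of toric modifications in optimal coordinates makes the curve semistable. If toric flips are allowed as well, one reaches the stable resolution itself. For double points, weighted blow-ups suffice. In general the flips cannot be omitted: over every ground field there is a smoothing of a point of multiplicity five whose stable resolution is not produced by any sequence of toric modifications.
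\end{abstract}

\maketitle

\section{Introduction}

The starting point of this article is \cite[Theorem 1.1]{Wew}. It states that, after a finite separable extension and in well-chosen coordinates, a smoothing of an ordinary cusp is stably resolved by a single weighted blow-up with weights $(1,2,3)$. This is the local step in the computation of the stable reduction of plane quartics in \cite{SSW}. In \cite[\S1.3]{Wew} it is suggested that more general plane curve singularities can be handled by toric modifications of the ambient surface.

We determine to what extent this is true. Toric modifications always lead to a \emph{semistable} model. They do not always lead to the \emph{stable} one, but they do so in combination with toric flips. We make no assumption on the singularity, on the smoothing or on the characteristic.

\subsection{The setting}\label{subsec:setting}

Throughout, $K$ is a complete discretely valued field with valuation $v$, ring of integers $\OO_K$, uniformizer $\pi$ and algebraically closed residue field $k$. A \emph{smoothing of a plane curve singularity} consists of an integral curve $\X_0=V(f)\subset\AA^2_{\OO_K}$, flat over $\OO_K$, and a singular point $P$ of its special fiber $\X_{0,s}$, such that a punctured neighborhood of $P$ in $\X_0$ is smooth over $\OO_K$. All statements refer to such a neighborhood.

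If $P$ is a node there is nothing to resolve, so we exclude this case. The \emph{stable resolution} is the modification $\X\to\X_0$, trivial outside $P$, for which $\X$ is semistable and no exceptional component is unstable. Here a component is \emph{unstable} if it is a smooth rational curve meeting the rest of $\X_s$ in at most two points. The stable resolution is unique \cite{Tem}.

We call an $\OO_K$-model of a surface \emph{locally toric} if its complete local rings are those of toric $\OO_K$-schemes with reduced special fiber. A \emph{toric modification} is the normalized blow-up of an ideal which, at each point and in suitable formal coordinates $x,y$, is generated by terms $cx^iy^j$. A \emph{toric flip} is a diagram $\P\to\bar\P\leftarrow\P^+$ of two toric modifications, each contracting a single curve to the same point. A relative curve is \emph{transversal} if it is given at each point by $y=0$ in such coordinates. A transversal curve is semistable. Precise definitions are given in \S\ref{sec:charts} and \S\ref{subsec:admissible}.

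\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $(\X_0,P)$ be a smoothing of an arbitrary plane curve singularity. After a finite separable extension of $K$, the following holds.
\begin{enumerate}
\item There is a finite sequence of toric modifications
\[
\P_n\to\dots\to\P_1\to\P_0=\AA^2_{\OO_K},
\]
all isomorphisms away from $P$, such that the strict transform of $\X_0$ in $\P_n$ is transversal. In particular, it is semistable.
\item Finitely many further toric modifications and toric flips lead to a locally toric $\P$, projective over $\AA^2_{\OO_K}$ and isomorphic to it away from $P$, in which the strict transform of $\X_0$ is transversal and is the stable resolution of $\X_0$ at $P$.
\item If $P$ is a double point, the stable resolution is the strict transform of $\X_0$ under a finite sequence of weighted blow-ups, with weights of the form $(1,1,b)$ or $(1,2,b)$. For a cusp there is just one, with weights $(1,2,3)$.
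\end{enumerate}
\end{theorem}

The last sentence is the theorem of Wewers. Part (i) holds more generally for a generically smooth curve on any smooth surface over $\OO_K$, even if its special fiber is not reduced (Corollary \ref{cor:global}). The centers are read off from the Newton polyhedron of a local equation, and the new components are given by initial forms of that equation. The proof of Theorem \ref{thm:main} does not use the Stable Reduction Theorem.

One would like to have (ii) without flips. Our second result says that this is impossible, even in residue characteristic zero.

\begin{theorem}\label{thm:counter}
For every $K$ there is a smoothing $(\X_0,P)$ of a point of multiplicity five with the following property. Over no finite extension of $K$ is the stable resolution the strict transform of $\X_0$ under a finite sequence of toric modifications of the plane.
\end{theorem}

\subsection{Relation with earlier work, and open questions}

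In characteristic zero, Hassett \cite{Has} used embedded modifications to study the tails of toric and quasitoric singularities. Dokchitser \cite{Dok} constructs models from a single toric embedding, in any characteristic, under a nondegeneracy condition on the equation. In residue characteristic zero, a version of Theorem \ref{thm:main}(i) with stack-theoretic blow-ups follows from the relative principalization of Abramovich, Temkin and W{\l}odarczyk \cite{ATW}. That method relies on maximal contact and does not aim at the stable model. The proofs of semistable reduction in \cite{Tem} and \cite{AW} work in all characteristics but do not control an ambient surface.

We borrow several ideas. The exponent $\delta$ of \S\ref{subsec:point} and the removal of solvable initial forms in Lemma \ref{lem:dissolve} come from Hironaka \cite{Hir}. For plane curves over a field, the weighted blow-up attached to $\delta$ is the one used by Abramovich, Quek and Schober \cite{AQS}. The maximization of $t_{\max}$ in Proposition \ref{prop:point} extends the argument of \cite[\S4]{Wew}. For double covers, Proposition \ref{prop:annulus} is close to the approximation of Laurent polynomials by squares in \cite{GP}. Theorem \ref{thm:counter} starts from a closed embedding $\GG_m\hookrightarrow\AA^2$ of the kind studied in \cite{BZ} and \cite{CKR}.

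For cusps, \cite{Wew} also determines the minimal field extension and gives an implementation. We do neither for general singularities. We also leave open whether flips are needed in multiplicity three or four.

\subsection*{Structure of the paper}
Section \ref{sec:charts} fixes the toric language. Section \ref{sec:blowup} attaches a blow-up to a concave function of one variable and computes the strict transform. Section \ref{sec:optimal} constructs optimal coordinates. Parts (i) and (iii) of Theorem \ref{thm:main} are proved in Section \ref{sec:existence}, and Part (ii) in Section \ref{sec:flips}. Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

\subsection*{Conventions}
We assume $v(K^\times)\subset\QQ$ and extend $v$ to $\bar K$. \emph{Extending $K$} means replacing it by a finite separable extension. In this way any rational number becomes a value of $v$. Our schemes are excellent, so normalization, integral closure of ideals and multiplicities of components are compatible with completion. We use two results on the elimination of ramification.
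\begin{itemize}
\item[(E)] Let $H\supset K$ be a complete discretely valued field whose residue field is finite over $k(x)$ or $k((x))$. Then there is a finite extension $L/K$ such that $LH$ and $L$ have the same value group \cite{Epp}, \cite{Kuh}.
\item[(R)] Let $\X$ be flat and of finite type over $\OO_K$, with smooth generic fiber. After extending $K$, the normalization of $\X$ has reduced special fiber \cite{BLR}.
\end{itemize}
Since $k$ is perfect, both conclusions persist under further finite extensions.

\section{Toric charts}\label{sec:charts}

This section recalls what we need about toric schemes over $\OO_K$. References are \cite[IV, \S3]{KKMS} and \cite[\S\S6--7]{Gub}.

\subsection{Cells}

A \emph{term} is an expression $cx^iy^j$ with $c\in K^\times$ and $i,j\in\ZZ$. Its \emph{valuation} is the affine function $(\tau,w)\mapsto v(c)+i\tau+jw$ on $\RR^2$. For a series $g$, let $v_{\tau,w}(g)$ be the least valuation of its terms at $(\tau,w)$. If $g$ only involves $x$, we write $v_\tau(g)$. For rational $\tau,w$ we can extend $K$ and rescale $x,y,g$ by constants so that $\tau=w=v_{\tau,w}(g)=0$. The reduction of $g$ is then the \emph{initial form} $\ini_{\tau,w}g$.

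A \emph{cell} is a two-dimensional convex polyhedron $\sigma\subset\RR^2$ whose vertices lie in $v(K^\times)^2$ and whose recession cone is a face of $\RR_{\ge0}^2$. Let $A_\sigma$ be the $\OO_K$-algebra spanned by the terms with nonnegative valuation on $\sigma$. The scheme $\Spec A_\sigma$ is normal, has smooth generic fiber and reduced special fiber, and is compatible with finite extensions of $K$. Faces of $\sigma$ of dimension $d$ correspond to torus orbits of dimension $2-d$ in the special fiber.

In particular, $\sigma$ itself corresponds to a closed point. Its complete local ring $R_\sigma$ consists of the formal sums of terms of $A_\sigma$. Its formal fiber is the rigid space on which $(v(x),v(y))$ lies in the interior of $\sigma$, where the value $\infty$ is allowed in the unbounded directions.

We will mostly use the cells
\[
\sigma(I,\lambda):=\{(\tau,w)\mid \tau\in I,\ w\ge\lambda\tau\},
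\]
of two types. For the \emph{disc type}, $I=[0,\infty)$ and $\lambda=0$, so that $R_\sigma=\OO_K[[x,y]]$. For the \emph{annulus type}, $I=[0,t]$ with $t>0$, and $\lambda\in\QQ$. If in the second case $\lambda\in\ZZ$, then replacing $y$ by $x^{-\lambda}y$ gives
\begin{equation}\label{eq:double}
R_\sigma=\OO_K[[x,x',y]]/(xx'-\Pi),\qquad v(\Pi)=t.
\end{equation}

\subsection{Toric modifications}

\begin{definition}
Let $\P$ be a flat separated $\OO_K$-scheme of finite type whose generic fiber is a smooth surface. A \emph{chart} at a closed point $Q\in\P_s$ is an $\OO_K$-isomorphism $\widehat\OO_{\P,Q}\cong R_\sigma$, for a cell $\sigma$. We call $\P$ \emph{locally toric} if there is a chart at every such point.

A \emph{toric modification} of a locally toric $\P$ is the normalized blow-up of a coherent ideal $J$, trivial on the generic fiber, with the following property. At every closed point of $\P_s$ there is a chart in which $J$ is generated by terms, and the domains of linearity of the minimum of their valuations are cells.
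\end{definition}

The last condition can be achieved by extending $K$, and we will do so without comment. Over $\Spec R_\sigma$, the modification is the toric morphism given by this subdivision of $\sigma$. The modified scheme is again locally toric. Indeed, it is smooth along the orbits of vertices and unbounded edges, and it has the form \eqref{eq:double} along the orbit of a bounded edge.

\section{A local toric blow-up construction}\label{sec:blowup}

A \emph{pair} $(\P,\X)$ consists of a locally toric $\P$ and the closure $\X\subset\P$ of a smooth curve $X$ which is closed in the generic fiber. In this section we describe the toric modifications that we will apply to pairs.

\subsection{Admissible coordinates}\label{subsec:admissible}

Given $I$, let $B$ be the ring of Laurent series $c(x)$ over $K$ for which $v_\tau(c)$ is bounded below on $I$. For a polynomial
\begin{equation}\label{eq:F}
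F=y^m+c_1y^{m-1}+\dots+c_m\in B[y]
\end{equation}
we set
\[
\rho(\tau):=\min_i\frac{v_\tau(c_i)}{i},\qquad\tau\in I.
\]
Unless $F=y^m$, this is a concave piecewise affine function with finitely many pieces and slopes in $\frac1{m!}\ZZ$.

\begin{definition}
A chart at $Q\in\X_s$ with cell $\sigma(I,\lambda)$ is \emph{admissible of degree $m$} if $X$ is defined in $R_\sigma\otimes K$ by a polynomial \eqref{eq:F} such that:
\begin{itemize}
\item for the disc type, $c_i\in\OO_K[[x]]$ and $m$ is the multiplicity of $\X_s$ at $Q$;
\item for the annulus type, $\rho(\tau)>\lambda\tau$ for $0<\tau<t$.
\end{itemize}
Accordingly, we call $Q$ a \emph{disc point} or an \emph{annulus point}. The \emph{degree} of $Q$ is the least degree of an admissible chart. A pair has \emph{order $\le m$} if every closed point of $\X_s$ has an admissible chart of degree $\le m$. We call $\X$ \emph{transversal} if the pair has order $\le1$.
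\end{definition}

In degree one, the substitution $y\leftarrow y-c_1$ gives $F=y$. Then $\widehat\OO_{\X,Q}$ is $\OO_K[[x]]$ or $\OO_K[[x,x']]/(xx'-\Pi)$ with $v(\Pi)=t$. So a transversal curve is semistable, and its annulus points are nodes of thickness $t$.

\begin{remark}\label{rem:basic}
\begin{enumerate}[(a)]
\item If $\P$ is smooth at $Q$, then $Q$ is a disc point, by Weierstrass preparation.
\item At an annulus point, the initial form of $F$ along the bounded edge of $\sigma$ is $y^m$. So locally $\X$ meets the non-smooth locus of $\P$ only in $Q$. Hence a pair of order $\le m$ has finitely many annulus points.
\item An endpoint $e$ of $I$ gives a vertex $(e,\lambda e)$ of $\sigma$, and thus a branch of $\P_s$ at $Q$. We say that the branches of $\X_s$ contained in it lie \emph{on the side $e$}. They correspond, with multiplicities, to the irreducible factors of $\ini_{e,\lambda e}F$ over $k((x))$ if $e=0$, and over $k((x^{-1}))$ if $e=t$. In particular, their multiplicities are at most $m$.
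\item The maximal ideals of $B[y]/(F)$ are the points of $X$ in the formal fiber of $Q$. Since $X$ is smooth, $F$, $\partial F/\partial x$ and $\partial F/\partial y$ generate the unit ideal of $B[y]$.
\end{enumerate}
\end{remark}

We need Weierstrass preparation for slopes $\lambda$ which are not integers.

\begin{lemma}\label{lem:prep}
Let $\sigma=\sigma([0,t],\lambda)$ and $g=\sum_{j\ge0}g_j(x)y^j$. Suppose that all terms of $g$ have valuation $\ge n\lambda\tau$ on the bounded edge of $\sigma$. Suppose also that $y^n$ is the term of least degree in $y$ for which equality holds on the whole edge. Then $g$ is the product of a unit of $R_\sigma$ and a monic polynomial of degree $n$ with $\rho(\tau)>\lambda\tau$ for $0<\tau<t$.
\end{lemma}

\begin{proof}
Write $\lambda=b/a$ in lowest terms. As $t$ and $\lambda t$ are values of $v$, there is $\Pi\in K$ with $v(\Pi)=t/a$. Put $x=\xi^a$, $y=\xi^b\eta$ and $A=\OO_K[[\xi,\xi']]/(\xi\xi'-\Pi)$. Then $\xi^{-nb}g$ lies in $A[[\eta]]$ and has order $n$ modulo the maximal ideal of $A$. So it is a unit times a distinguished polynomial of degree $n$.

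Grade $A[[\eta]]$ by $\ZZ/a$, with $\deg\xi=1$ and $\deg\eta=-b$. The part of degree zero is $R_\sigma$, and $\xi^{-nb}g$ is homogeneous of the same degree as $\eta^n$. The successive approximations in the preparation theorem respect the grading. Hence the unit lies in $R_\sigma$, and $\xi^{nb}$ times the distinguished polynomial is as required.
\end{proof}

\subsection{The blow-up attached to a profile}

Fix an admissible chart of degree $m$ at $Q$. A \emph{profile} is a bounded function $\kappa:I\to\RR$ which is the minimum of finitely many affine functions with rational coefficients and satisfies
\[
\lambda\tau\le\kappa(\tau)\le\rho(\tau).
\]
For a sufficiently divisible integer $N$, let $J(\kappa)\subset R_\sigma$ be the ideal generated by the terms whose valuation on $\sigma$ is at least
\[
N\cdot\bigl(\min(w,\kappa(\tau))-\lambda\tau\bigr).
\]
If $\kappa(\tau)=\lambda\tau$ for all $\tau$, this is the unit ideal. Otherwise its normalized blow-up subdivides $\sigma$ into the region below the graph of $\kappa$ and the regions lying vertically above the affine pieces of the graph.

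Along a bounded edge of the graph with slope $b/a$ in lowest terms, the initial form of $F$ is monic and weighted homogeneous. So it has the form
\begin{equation}\label{eq:edge}
y^{n_0}\prod_{c\in k^\times}(y^a-cx^b)^{n_c},\qquad n_0+a\sum_{c\neq 0} n_c=m.
\end{equation}

\begin{proposition}\label{prop:local}
Every closed point over $Q$ of the strict transform of $\X$ is of one of the following two kinds.
\begin{enumerate}
\item It is a disc point of degree $\le m$. Near it, the special fiber of the strict transform is given by $\ini_{\tau,\kappa(\tau)}F=0$, for a vertex $(\tau,\kappa(\tau))$ of the graph.
\item It is an annulus point belonging to a bounded edge of the graph and to an exponent $n_c>0$ in \eqref{eq:edge}, where $c\in k$. It has an admissible chart of degree $n_c$.
\end{enumerate}
In (ii), we have $n_c<m$ unless \eqref{eq:edge} is the $m$th power of a linear polynomial in $y$.
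\end{proposition}

\begin{proof}
The terms of $c_iy^{-i}$ have valuation at least $i(\kappa(\tau)-w)$. So $F/y^m$ is regular on the chart of the lower cell, and it equals $1$ on the orbit of each face of that cell not contained in the graph. The strict transform misses these orbits.

Next consider a vertex of the graph, an unbounded edge starting from it, or the quadrant above the unbounded piece of the graph. Along the corresponding orbits the ambient scheme is smooth, and its special fiber is open in an affine plane with rescaled coordinates $x,y$. The curve is given there by $\ini_{\tau,\kappa(\tau)}F$. This is monic of degree $m$ in $y$, so all its multiplicities are at most $m$.

There remain the bounded edges of the graph and the cells above them. The orbit of such an edge has the coordinate $u=y^a/x^b$, suitably rescaled, and $F/y^m$ restricts to $\prod_{c\ne0}(1-c/u)^{n_c}$ on it. At the point $u=c$ the complete local ring is of the form \eqref{eq:double}, with a lift of $u-c$ in the role of $y$. Lemma \ref{lem:prep} with $\lambda=0$ gives an admissible chart of degree $n_c$.

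The cell above the edge is, after rescaling, of annulus type with slope $b/a$. Divide $F$ by a term in $x$ so that the lowest term of \eqref{eq:edge} becomes $y^{n_0}$. By Lemma \ref{lem:prep}, the closed point of this cell has an admissible chart of degree $n_0$ if $n_0>0$, and is not on the curve if $n_0=0$. The last assertion is clear from \eqref{eq:edge}.
\end{proof}

\subsection{Gluing}

The following lemma lets us use unrelated charts at different points.

\begin{lemma}\label{lem:glue}
Let $(\P,\X)$ have order $\le m$. Suppose we are given a rational number $d(D)\ge0$ for each component $D$ of $\X_s$ of multiplicity $m$. Suppose we are also given, at each point $Q$ of degree $m$, an admissible chart of degree $m$ and a profile $\kappa_Q$. Assume that:
\begin{enumerate}[(a)]
\item $\kappa_Q$ is constant for all but finitely many $Q$;
\item for each endpoint $e$, the number $\kappa_Q(e)-\lambda e$ equals $d(D)$ if such a component $D$ has a branch on the side $e$, and equals $0$ if there is none.
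\end{enumerate}
Then the ideals $J(\kappa_Q)$ are the completions of one coherent ideal on $\P$, which is trivial at all other points. It defines a toric modification.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the finite set consisting of the annulus points and the points with nonconstant profile. Outside $\Sigma$, each $D$ is smooth and meets no other component of $\X_s$, because all multiplicities are at most $m$. Choose $\Pi$ with $v(\Pi)=d(D)$. Define $J$ on $\P\setminus\Sigma$ to be the integral closure of $(\I_\X,\Pi^m)^{N/m}$ near $D$, and the unit ideal away from these components.

Consider a branch of $D$ at $Q$, by symmetry on the side $0$. By (b), $v_0(c_i)\ge i\,d(D)$. We work in $R_\sigma$ if $Q\notin\Sigma$, and in its localization at the branch if $Q\in\Sigma$. There $\Pi^i$ divides $c_i$, so $(F,\Pi^m)$ and $(y,\Pi)^m$ have the same integral closure. Hence $J$ and $J(\kappa_Q)$ both equal $(y,\Pi)^N$.

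Thus $J$ induces $J(\kappa_Q)$ for $Q\notin\Sigma$. For $Q\in\Sigma$, condition (b) shows that on the punctured spectrum of $R_\sigma$ both ideals are supported on these branches, so they agree there. By formal gluing, $J$ extends over $\Sigma$ with the prescribed completions.
\end{proof}

\section{Optimal coordinates}\label{sec:optimal}

By Proposition \ref{prop:local}, we have to avoid initial forms which are $m$th powers. Throughout this section we fix an admissible chart of degree $m\ge2$. Remark \ref{rem:basic}(d) shows that $F\ne y^m$.

\subsection{Optimal coordinates along an interval}

We call a substitution $y\leftarrow y+\phi(x)$ \emph{allowed} if $v_\tau(\phi)\ge\rho(\tau)$ on $I$. It yields an admissible chart with the same cell and degree, whose function $\rho_\phi$ satisfies $\rho_\phi\ge\rho$. A composite of allowed substitutions is allowed.

\begin{definition}
The chart is \emph{optimal} at $\tau\in I\cap\QQ$ if $\ini_{\tau,\rho(\tau)}F$ is not of the form $(y-\psi(x))^m$.
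\end{definition}

An allowed substitution changes this initial form by a translation of $y$. So if the chart is optimal at $\tau$, then it remains so, and $\rho(\tau)$ does not change.

\begin{lemma}\label{lem:dissolve}
Suppose that the chart is not optimal at $\tau_0$, and that $\tau_0,\rho(\tau_0)\in v(K^\times)$. Then there is an allowed substitution over $K$ with $\rho_\phi(\tau_0)>\rho(\tau_0)$.
\end{lemma}

\begin{proof}
Let $(y-\psi)^m$ be the initial form. Then $\psi\neq0$. It is a Laurent polynomial if $\tau_0$ is an interior point, and a Laurent series in $x^{\pm1}$ otherwise. Lift $\psi$ term by term to a series $\phi$ all of whose terms have valuation $\rho(\tau_0)$ at $\tau_0$. Then $\rho_\phi(\tau_0)>\rho(\tau_0)$.

For $\tau>\tau_0$ we have $v_\tau(\phi)=\rho(\tau_0)+n(\tau-\tau_0)$, where $n$ is the lowest exponent of $\psi$. Since $c_m$ has initial form $\pm\psi^m$, it contains a term of valuation $m\,v_\tau(\phi)$. Hence $v_\tau(\phi)\ge v_\tau(c_m)/m\ge\rho(\tau)$. For $\tau<\tau_0$, use the highest exponent instead.
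\end{proof}

\begin{lemma}\label{lem:onepoint}
\begin{enumerate}
\item Let the chart be of annulus type and let $\tau_0\in I\cap\QQ$. After extending $K$, an allowed substitution makes the chart optimal at $\tau_0$.
\item Let the chart be of disc type, and suppose that the normalization of $\X$ has reduced special fiber. Then an allowed substitution over $K$ makes the chart optimal at $\tau_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\tau_0\in v(K^\times)$. Let $H$ be the completion of the fraction field of $B$ at $v_{\tau_0}$, and let $\alpha$ run over the roots of $F$ in $\bar H$. Then
\[
\rho_\phi(\tau_0)=\min_\alpha v_{\tau_0}(\alpha-\phi).
\]
By (E) there is a finite extension $L/K$ such that all the fields $LH(\alpha)$ have value group $v(L^\times)$. In case (ii) we can take $L=K$. Indeed, the $H(\alpha)$ are then the completed fraction fields of the normalization of $\widehat\OO_{\X,Q}$ at the height one primes containing $\pi$.

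It follows that $\rho_\phi(\tau_0)\in v(L^\times)$ for all $\phi$ over $L$. So Lemma \ref{lem:dissolve} can be applied over $L$ as long as the chart is not optimal. Suppose that this process is infinite. Then $\rho(\tau_0)$ tends to infinity, the sum of the substitutions converges to some $\phi\in LH$, and $F=(y-\phi)^m$. As $\partial/\partial x$ extends continuously to $LH$, this contradicts Remark \ref{rem:basic}(d).

It remains to achieve separability in (i). Write the resulting substitution as $\phi=\sum e_j\phi_j$, with finitely many $e_j\in L$ and $\phi_j\in B$. Replace the $e_j$ by sufficiently close elements of $K^{\rm sep}$, which is dense in $\bar K$. Since $\rho_\phi$ is bounded on $I$, this changes neither $\rho_\phi$ nor the initial forms along its graph.
\end{proof}

The next proposition is our substitute for maximal contact. It provides one coordinate which is optimal on the whole annulus.

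\begin{proposition}\label{prop:annulus}
Let the chart be of annulus type. After extending $K$, an allowed substitution makes it optimal at every $\tau\in I\cap\QQ$.
\end{proposition}

\begin{proof}
Enumerate $I\cap\QQ$ as $\tau_1=0,\tau_2=t,\tau_3,\dots$. Lemma \ref{lem:onepoint} gives a sequence of charts, over growing fields, such that the $n$th chart is optimal at $\tau_1,\dots,\tau_n$. Let $\rho_2\le\rho_3\le\cdots$ be the associated functions.

We claim that their slopes are bounded. Let $\beta$ run over the roots of the initial form at $(0,\rho_2(0))$ in the second chart. The slope of $\rho_n$ at $0$ is $\min_\beta\ord_x(\beta-\psi_n)$, for some $\psi_n\in k((x))$. If these slopes were not bounded above, all $\beta$ would be equal to one element of the complete field $k((x))$. This contradicts optimality at $0$. In the same way, the slopes at $t$ are bounded below. By concavity, all slopes lie in a finite subset $\Lambda\subset\frac1{m!}\ZZ$.

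Therefore
\[
\rho_n(\tau)=\min_{s\in\Lambda}(s\tau+a_{n,s}),\qquad a_{n,s}:=\max_{\tau\in I}(\rho_n(\tau)-s\tau),
\]
and each sequence $(a_{n,s})_n$ is nondecreasing and bounded. So $\rho_\infty=\lim\rho_n$ is piecewise affine, with finitely many pieces and rational slopes. At a rational point the sequence $\rho_n(\tau)$ is eventually constant, so $\rho_\infty(\tau)$ is rational. Hence the break points of $\rho_\infty$ are rational.

For large $n$, the function $\rho_n$ therefore agrees with $\rho_\infty$ at the break points and at the endpoints. As $\rho_n$ is concave and $\rho_n\le\rho_\infty$, we get $\rho_n=\rho_\infty$. At each rational $\tau$, the initial form in the $n$th chart is then a translate of the initial form in a later chart which is optimal at $\tau$. So the $n$th chart is optimal everywhere.
\end{proof}

\subsection{Optimal coordinates at an isolated point}\label{subsec:point}

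Now let the chart be of disc type. Its \emph{exponent} $\delta$ is the supremum of $\min_i\ord_x(\bar c_i)/i$ over all substitutions $y\leftarrow y+\psi(x)$ in $\bar F$, with $\psi\in xk[[x]]$. We have $\delta=\infty$ if and only if $\bar F=(y-\psi)^m$ for some $\psi$, that is, if $Q$ lies on a component of multiplicity $m$. Otherwise the supremum is attained, and $1\le\delta\in\frac1{m!}\ZZ$.

Write $\delta=b/a$ in lowest terms. A profile of the form $\kappa(\tau)=\delta\min(\tau,t)$ gives the weighted blow-up of $(\Pi,x,y)$ with weights $(1,a,b)$, where $v(\Pi)=t/a$. Its ideal is supported at $Q$, so it defines a toric modification of $\P$.

\begin{proposition}\label{prop:point}
Suppose $\delta<\infty$. After extending $K$ and changing the chart, there is a profile $\kappa(\tau)=\delta\min(\tau,t)$ with $t>0$ whose blow-up has the following property. Every point over $Q$ of the strict transform either has degree $<m$, or is a disc point with an admissible chart of degree $m$ and exponent $\delta'<\delta$.
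\end{proposition}

\begin{proof}
We may assume that $\delta=\min_i\ord_x(\bar c_i)/i$. Give $x,y$ the weights $1,\delta$, and let $F_0$ be the part of $\bar F$ of lowest weight, which is $\delta m$. By the maximality of $\delta$, the form $F_0$ is not the $m$th power of a linear polynomial in $y$. Write $F=\sum a_{i,j}x^iy^j$ and put
\[
t_{\max}:=\min_{i+\delta j<\delta m}\frac{v(a_{i,j})}{\delta m-i-\delta j}>0.
\]
This number is finite. Otherwise $F\in(x,y)^m$, and $X$ would be singular.

For rational $s>0$, let $U_s$ be the closed polydisc of substitutions
\[
x\leftarrow x+\alpha,\qquad y\leftarrow y+\sum_{0\le i<\delta}\beta_ix^i,\qquad v(\alpha)\ge s,\quad v(\beta_i)\ge(\delta-i)s.
\]
They form a group and do not change $\bar F$. Take for $s$ the initial value of $t_{\max}$. The transformed coefficients $a_{i,j}$ with $i+\delta j<\delta m$ are analytic functions on $U_s$, and they have no common zero because $X$ is smooth.

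A suitable multiple of $t_{\max}$ is thus of the form $\min_l v(b_l)$, where the $b_l$ are powers of these functions. On the rational subdomain where $b_l$ realizes the minimum, $b_l$ is a unit, and the maximum principle applies to $1/b_l$. So $t_{\max}$ attains a maximum $t\ge s$ on $U_s(\bar K)$. Being locally constant, it does so at a separable point. We pass to the corresponding chart.

Every term of $F$ has valuation $\ge mw$ at $(0,0)$ and at $(t,\delta t)$, and hence along the whole graph of $\kappa$. So $\kappa$ is a profile. The initial form along the bounded edge is $F_0$. By Proposition \ref{prop:local}, the annulus points over $Q$ have degree $<m$.

The other points over $Q$ form the affine plane curve $G=0$, where $G=\ini_{t,\delta t}F$. At a point of multiplicity $m$ on this curve, the translated coordinates give an admissible chart. Suppose that its exponent is at least $\delta$. Then there are $\bar\alpha\in k$ and $\psi\in k[[x]]$ such that $G(x+\bar\alpha,y+\psi(x))$ has no monomial of weight $<\delta m$. This remains true if we delete the terms of $\psi$ of degree $\ge\delta$. Lifting the substitution and undoing the rescaling, we obtain an element of $U_t\subset U_s$ after which $t_{\max}>t$. This contradicts the choice of $t$.
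\end{proof}

\section{Existence of semistable toric resolution}\label{sec:existence}

In this section we prove Parts (i) and (iii) of Theorem \ref{thm:main}.

\subsection{Reducing the order}

\begin{proposition}\label{prop:order}
Let $(\P,\X)$ be a pair of order $\le m$, where $m\ge2$. After extending $K$, a finite sequence of toric modifications turns it into a pair of order $\le m-1$. Their composite is an isomorphism outside the locus of points of degree $m$.
\end{proposition}

\begin{proof}
We first remove the components of multiplicity $m$ and the annulus points of degree $m$, by a single modification.

By Proposition \ref{prop:annulus}, we may assume that each of the finitely many annulus points of degree $m$ has a chart which is optimal everywhere. By (R) and Lemma \ref{lem:onepoint}(ii), we may assume that each disc point on a component of multiplicity $m$ has a chart which is optimal at $0$. Consider one of these charts and an endpoint $e$. By optimality and Remark \ref{rem:basic}(c), the number
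\[
d_{Q,e}:=\rho(e)-\lambda e
\]
is positive if a component $D$ of multiplicity $m$ has a branch on the side $e$, and it is zero otherwise.

We claim that in the first case $d_{Q,e}$ depends only on $D$. For a constant $\Pi$ with $v(\Pi)=d>0$, consider the normalized blow-up of $(\I_\X,\Pi^m)$ over the generic point of $D$. If $d\le d_{Q,e}$, then along the given branch this is the blow-up of $(y,\Pi)$, with $y$ suitably rescaled, as in the proof of Lemma \ref{lem:glue}. The special fiber of the strict transform is given there by $\ini_{e,\lambda e+d}F$. It has a component of multiplicity $m$ if $d<d_{Q,e}$, and by optimality it has none if $d=d_{Q,e}$. The blow-up does not depend on the chart. Taking for $d$ the smaller of two values $d_{Q,e}$ and $d_{Q',e'}$, we see that they are equal. Call the common value $d(D)$.

Apply Lemma \ref{lem:glue} with $\kappa_Q=\rho$ at the annulus points of degree $m$, with $\kappa_Q=d(D)$ at the disc points of $D$, and with $\kappa_Q=0$ at the other disc points of degree $m$. By optimality, none of the initial forms that occur in Proposition \ref{prop:local} for the nontrivial profiles is an $m$th power of a linear polynomial. So the new pair has order $\le m$, all its annulus points have degree $<m$, and no component has multiplicity $m$.

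Now only finitely many points of degree $m$ are left, and they are disc points with finite exponent. We apply Proposition \ref{prop:point} to each of them and repeat. Each step replaces one such point by finitely many with smaller exponent. Since the exponents are positive and lie in $\frac1{m!}\ZZ$, the process ends.
\end{proof}

\begin{corollary}\label{cor:global}
Let $\P_0$ be a smooth separated $\OO_K$-scheme of finite type and relative dimension two. Let $\X_0\subset\P_0$ be a flat closed relative curve with smooth generic fiber. After extending $K$, a finite sequence of toric modifications makes the strict transform of $\X_0$ transversal. These modifications are isomorphisms outside the non-smooth locus of $\X_0$.
\end{corollary}

\begin{proof}
By Remark \ref{rem:basic}(a), the pair has order $\le m$, where $m$ is the largest multiplicity of a point of $\X_{0,s}$. Apply Proposition \ref{prop:order} at most $m-1$ times.
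\end{proof}

Theorem \ref{thm:main}(i) follows by applying the corollary to a neighborhood of $P$ and extending the modifications by the identity.

\subsection{Double points}

We prove Theorem \ref{thm:main}(iii). Here $m=2$ and $\delta\in\frac12\ZZ$, and $\delta=1$ means that the point is a node. Apply Proposition \ref{prop:point} as long as there is a double point with $\delta>1$. All annulus points that arise have degree one, so the result is semistable. We have to show that no exceptional component is unstable.

Consider the curve $G=0$ created by one of the blow-ups. The polynomial $G$ is the sum of the reduced form $F_0$ and of terms of lower weight. The closure of the curve is a double cover of $\PP^1$ of arithmetic genus $\lceil\delta\rceil-1\ge1$. It is smooth at infinity, with two points there if $\delta\in\ZZ$ and one otherwise. In the final model, each point at infinity and each branch at a singular point of $G=0$ gives a branch of a node. A component can therefore become unstable in only two cases.
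\begin{itemize}
\item We have $\delta\notin\ZZ$, and the curve is rational with a single singular point, which is unibranch. A unibranch double point of exponent $\delta'$ lowers the genus by $\delta'-\frac12$. So $\delta'=\delta$.
\item We have $G=(y-\psi_1)(y-\psi_2)$, and the polynomial $\psi_1-\psi_2$, of degree $\delta$, has a single root. Then the two components meet in a point of exponent $\delta'=\delta$.
\end{itemize}
Both cases contradict Proposition \ref{prop:point}.

For a cusp we have $\delta=3/2$. The weights are $(1,2,3)$, and every new double point has $\delta'=1$. So one blow-up suffices.\qed

\section{Stabilization by flips}\label{sec:flips}

In this section we prove Theorem \ref{thm:main}(ii). We replace $\AA^2_{\OO_K}$ by an affine neighborhood $\P_0$ of $P$ in which $\X_0\setminus\{P\}$ is smooth. Let $\P\to\P_0$ be projective and an isomorphism away from $P$. Suppose that $\P$ is locally toric and that the strict transform $\X$ is transversal. We always use charts in which $F=y$.

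Let $E\cong\PP^1_k$ be an unstable exceptional component of $\X_s$. By Part (i) and induction, it suffices to produce another $\P$ with the same properties in which $E$ is contracted. Note that $E$ is not the only exceptional component. Otherwise contracting $E$ would give the normal scheme $\X_0$, and $P$ would be a smooth point or a node.

\subsection{Contracting an unstable component}

\begin{lemma}\label{lem:negative}
After a toric modification over $P$ which does not change $\X$, the divisor $\X\subset\P$ is Cartier, $\X\cdot E<0$, and $\X\cdot E'\ge0$ for all other exceptional components $E'$ of $\X_s$. Moreover, all nodes of $\X$ have charts of the form \eqref{eq:double}.
\end{lemma}

\begin{proof}
For a component $D$ of $\X_s$, let $h(D)$ be the valuation of the global equation $f$ along the component of $\P_s$ containing $D$. It is zero unless $D$ is exceptional.

In a chart at a node, $f/y$ is a unit of $R_\sigma\otimes K$. The valuations of this unit and of its inverse are concave functions on $\sigma$ with sum zero, so they are affine. Hence $f$ is a unit of $R_\sigma$ times $cx^ny$, for some $c\in K^\times$ and $n\in\ZZ$. If $D$ and $D'$ are the components on the sides $0$ and $t$, then the \emph{slope} $(h(D')-h(D))/t$ equals $n+\lambda$. So if all slopes are integers, then all $\lambda$ are integers, the charts have the form \eqref{eq:double}, and $\X$ is Cartier. In that case, restricting the vertical divisor $\dv(f)-\X$ to an exceptional component $D$ gives
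\[
\X\cdot D=-\Delta h(D),
\]
where $\Delta h(D)$ is the sum of the outgoing slopes at the nodes on $D$.

Consider the operator $-\Delta$ on functions that vanish on the non-exceptional components. The exceptional curve is connected and meets a non-exceptional component. By the discrete maximum principle, $-\Delta$ is invertible and all entries of its inverse are positive. Let $h'$ be the solution of
\[
-\Delta h'(E)=-1,\qquad-\Delta h'(E')=M\quad\text{for exceptional }E'\ne E.
\]
There is at least one such $E'$. So for a large integer $M$, the function $h'$ is positive on all exceptional components. After multiplying $h'$ by a suitable positive integer, its slopes are integers and $d:=h'-h\ge0$.

Apply Lemma \ref{lem:glue} with $m=1$. Take the constant profile $d(D)$ at the smooth points of $D$, and at each node the affine profile prescribed by condition (b). The new strict transform is transversal and isomorphic to $\X$, and $h$ is replaced by $h'$.
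\end{proof}

From now on we assume the conclusion of Lemma \ref{lem:negative}.

\begin{lemma}\label{lem:contract}
There is a morphism $\P\to\bar\P$ to a normal projective $\P_0$-scheme which contracts $E$ to a point $z$ and is an isomorphism elsewhere.
\end{lemma}

\begin{proof}
Let $M$ be a line bundle on $\X$ of degree $\ge0$ on $E$ and of sufficiently large degree on the other exceptional components. Let $Y$ be the union of the components of $\X_s$ other than $E$. Its non-exceptional components are affine. In the sequence
\[
0\to M|_Y(-Y\cap E)\to M|_{\X_s}\to M|_E\to0,
\]
the outer sheaves are globally generated and have no $H^1$. The same follows for $M|_{\X_s}$, and then for $M$ by Nakayama's lemma.

Choose an ample divisor $A$ on $\P$ and an integer $a>0$ such that $L:=A+a\X$ has degree zero on $E$. Take $n$ large, so that $nA$ is very ample and $H^1(\P,nA)=0$. The preceding paragraph applies to $(nA+j\X)|_\X$ for $0\le j\le na$. By induction on $j$ we obtain $H^1(\P,nL-\X)=0$. So the sections of $nL|_\X$ lift to $\P$, and $nL$ has no base point on $\X$. It has none outside $\X$ because $nA$ is very ample.

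Finally, $L$ has positive degree on every curve over $P$ except $E$. The Stein factorization of the morphism defined by $nL$ is therefore as required.
\end{proof}

\begin{lemma}\label{lem:toricpoint}
Put $n=-\X\cdot E>0$. The scheme $\bar\P$ has a chart at $z$ with cell
\[
\sigma=\{(\tau,w)\mid-t_2\le\tau\le t_1,\ w\ge\max(0,-n\tau)\},
\]
in which $X$ is given by $y=0$. Here $t_1,t_2$ are the thicknesses of the nodes on $E$, with $t_1=\infty$ if there is only one.
\end{lemma}

\begin{proof}
Let $\I$ be the ideal of $E$ in $\P$, and $\widehat\P$ the completion along $E$. At the generic point of $E$, the sheaf $\I/\I^2$ is generated by $\pi$ and by the image of $\OO(-\X)|_E\cong\OO_{\PP^1}(n)$. So every $\I^j/\I^{j+1}$ is generically generated by global sections. On $\PP^1$ this forces $H^1(\I^j/\I^{j+1})=0$. Hence a line bundle on $\widehat\P$ of degree zero on $E$ is trivial.

Let $z_2$ be a node on $E$. Let $z_1$ be the other node or, if there is none, any other closed point of $E$. At $z_i$ we have a chart with coordinates $x_i,y_i$, of disc type or of the form \eqref{eq:double}, in which $x_i$ restricts to a parameter on $E$. The equation $x_i=0$ defines a Cartier divisor $V_i$ on $\widehat\P$ which meets $E$ only in $z_i$, with degree one. So there are a meromorphic function $x$ and a regular function $y$ on $\widehat\P$ with
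\[
\dv(x)=V_1-V_2,\qquad\dv(y)=\X+nV_2.
\]
Up to units, $(x,y)$ equals $(x_1,y_1)$ at $z_1$, and $(x^{-1},x^ny)$ equals $(x_2,y_2)$ at $z_2$.

Let $\mathcal T$ be the toric scheme obtained by cutting $\sigma$ along the ray $\tau=0$, and let $E_{\mathcal T}\cong\PP^1$ be the closure of the orbit of this ray. The functions $x,y$ define a morphism from $\widehat\P$ to the completion of $\mathcal T$ along $E_{\mathcal T}$. It maps $E$ isomorphically onto $E_{\mathcal T}$. It induces isomorphisms of complete local rings at $z_1$ and $z_2$ by the preceding paragraph. It also does so at the other closed points of $E$, where $\pi$, $y$ and a translate of $x$ are regular parameters. So it is an isomorphism. The theorem on formal functions, applied to $\P\to\bar\P$ and to $\mathcal T\to\Spec A_\sigma$, gives $\widehat\OO_{\bar\P,z}=H^0(\widehat\P,\OO)=R_\sigma$.
\end{proof}

\subsection{The flip}

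By Lemma \ref{lem:toricpoint}, $\bar\P$ is locally toric. Let $\bar\X\subset\bar\P$ be the image of $\X$, and put $V=\dv(f)-\bar\X$. This is an effective vertical Weil divisor, which is Cartier away from $z$. Let $\P^+\to\bar\P$ be the normalized blow-up of the ideal $\OO(-NV)$, for $N$ sufficiently divisible.

In the chart at $z$, the function $f$ is a unit times $cx^jy$, as in the proof of Lemma \ref{lem:negative}. The ideal is generated by the terms whose valuation at each vertex of $\sigma$ is at least that of $f^N$. Up to the factor $N$ and an affine summand, the minimum of their valuations is the least concave function, bounded below on $\sigma$, which equals $w$ at the vertices. This function is
\[
\min(w,\ell(\tau)),
\]
where the graph of $\ell$ is the segment from $(-t_2,nt_2)$ to $(t_1,0)$ if $t_1<\infty$, and $\ell=nt_2$ if $t_1=\infty$. So $\P^+\to\bar\P$ is the toric modification which cuts $\sigma$ along the graph of $\ell$.

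The same computation for the divisor $\dv(\Pi)-V$, with $v(\Pi)$ large, gives the function $\min(0,n\tau)$. So $\P\to\bar\P$ is a toric modification as well, and $\P\to\bar\P\leftarrow\P^+$ is a toric flip.

The strict transform of $y=0$ in $\P^+$ has exactly one point over $z$, namely the closed point of the cell $w\ge\ell(\tau)$. After rescaling, this cell is of annulus type if $t_1<\infty$ and of disc type otherwise. So the strict transform is transversal, and it is obtained from $\X$ by contracting $E$. The scheme $\P^+$ is projective over $\P_0$ and isomorphic to it away from $P$. This completes the induction step and the proof of Theorem \ref{thm:main}.\qed

\section{Flips cannot be avoided}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. We find a union of bidiscs which no toric modification can cut without subdividing a node of the stable resolution. We then show that a parameter at this node does not extend to a function bounded by one on that union.

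\subsection{The example}

Normalize $v(\pi)=1$. Choose $c\in\OO_K$ such that $c(1-64c)$ is a unit, and put
\begin{equation}\label{eq:example}
f=x(xy-\pi^4)^2+2\pi^6(xy-\pi^4)+\pi^8y+\pi^3x^3y+c\pi^5x^4+H.
\end{equation}
Here $H\in\OO_K[x,y]$ is a linear combination of the monomials of degrees $10$ and $11$, such that both $H$ and its reduction $\bar H$ are general. By Bertini's theorem, both fibers of $\X_0=V(f)$ are integral and smooth away from the origin. The generic fiber is smooth everywhere, because $f$ has a nonzero linear part. The special fiber $x^3y^2+\bar H=0$ has multiplicity five at the origin $P$.

Let $\X$ be the stable resolution, over a sufficiently large finite extension of $K$. We keep the element $\pi$ and the normalization of $v$.

\begin{lemma}\label{lem:node}
There is a node $z$ of $\X$ whose formal fiber is an annulus
\[
A=\{\theta_-<v(T)<\theta_+\},\qquad-\tfrac12\le\theta_-<0<\theta_+,
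\]
with the following property. Let $\nu_\theta$ be the Gauss valuation of the circle $v(T)=\theta$. Then, for some $\theta_1$ with $0<\theta_1<\min(\theta_+,\frac23)$,
\begin{equation}\label{eq:slopes}
(\nu_\theta(x),\nu_\theta(y))=
\begin{cases}
(2+2\theta,\ 2-2\theta),&\theta_-<\theta\le0,\\
(2+\theta,\ 2-3\theta),&0\le\theta<\theta_1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $\ini_{2,2}f=x(xy-1)^2+2(xy-1)+y$. This is the equation of the quintic
\begin{equation}\label{eq:param}
x=T^2-T,\qquad y=T^{-2}+T^{-3}.
\end{equation}
The identities $T^{-1}=1+x(xy-1)$ and $T=1+xT^{-1}$ show that \eqref{eq:param} is a closed embedding of $\GG_m$. So the blow-up of $\X_0$ in $(\pi^2,x,y)$ contains this copy of $\GG_m$ in its smooth locus. By \cite{Tem}, after extending $K$ it has a semistable modification which is an isomorphism over the smooth locus. There the closure of $\GG_m$ is an unstable component. Hence its valuation $\nu$ is centered at a closed point $z$ of $\X$.

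The functions $x,y$ are analytic on the formal fiber of $z$, and their reductions \eqref{eq:param} at $\nu$ have poles at two different points. So $\nu$ is not the Gauss valuation of a closed disc in that formal fiber. It follows that $z$ is a node and that $\nu$ is the Gauss valuation of a circle in the annulus $A$. We may choose the coordinate on $A$ to reduce to $T$ at $\nu$. Then $\nu=\nu_0$, and \eqref{eq:slopes} holds near $\theta=0$.

On the open segment from $(2,2)$ to $(1,3)$, the initial form of $f$ is $x(xy-1)^2$. As long as $(\nu_\theta(x),\nu_\theta(y))$ lies on this segment, the reductions $\bar x,\bar y\in k[T^{\pm1}]$ satisfy $\bar x\bar y=1$. They are therefore monomials, and the slopes do not change. So the first line of \eqref{eq:slopes} holds for $\max(\theta_-,-\frac12)<\theta\le0$.

At $(1,3)$ the initial form of $f$ is $x\,(u^2+x(u+1)+\bar cx^3)$, where $u=xy-1$. By the choice of $c$, the second factor defines an elliptic curve. If $\theta_-<-\frac12$, the reductions at $\nu_{-1/2}$ would give a nonconstant $k(T)$-point on it, which is impossible.
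\end{proof}

\subsection{Bidiscs inside a chart}

\begin{lemma}\label{lem:lines}
Let $\P$ be locally toric with generic fiber $\AA^2_K$. Let $W$ be the formal fiber of a closed point, and let $\xi,\eta$ be the coordinates of a chart at this point. Suppose that $W$ contains the bidisc $\mathbb B=\{v(x)\ge a,\ v(y)\ge b\}$, with $a,b\in\QQ$, and expand $\xi$ as a power series in $x,y$. Then every irreducible component of the curve $\ini_{a,b}\xi=0$ in $\AA^2_k$ is the image of a morphism $\AA^1_k\to\AA^2_k$. The same holds for $\eta$.
\end{lemma}

\begin{proof}
We work over the completion of $\bar K$. The zero locus of $\xi$ in $W$ is empty, or it is an open disc or an open annulus with coordinate $\eta$. In the last case $\eta$ is a unit on $W$, so its initial form on $\mathbb B$ is constant. In all cases, $Z:=\mathbb B\cap\{\xi=0\}$ is empty or lies in a closed disc inside $\{\xi=0\}$.

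Within that disc, $Z$ is defined by the inequalities $v(x)\ge a$ and $v(y)\ge b$ for the analytic functions $x,y$. So $Z$ is a finite union of closed discs. Each of them reduces to a morphism $\AA^1_k\to\AA^2_k$. By Weierstrass preparation, every zero of $\ini_{a,b}\xi$ lifts to a point of $Z$. Hence the images of these finitely many morphisms cover the curve.
\end{proof}

Put $\Theta=(\theta_-,\theta_1)$ and $\Theta'=(\Theta\cap\QQ)\setminus\{0\}$. Define
\[
\mathbb B_\theta:=\{v(x)\ge\nu_\theta(x),\ v(y)\ge\nu_\theta(y)\},\qquad\Omega:=\bigcup_{\theta\in\Theta'}\mathbb B_\theta.
\]
The bidisc $\mathbb B_\theta$ contains the circle $v(T)=\theta$ of $A$. An analytic function $g$ on $\Omega$ is a power series in $x,y$. Its Gauss valuation $V_\theta(g)$ on $\mathbb B_\theta$ is the minimum of $\nu_\theta(\mu)$ over its terms $\mu$. In particular $\nu_\theta(g)\ge V_\theta(g)$.

\begin{lemma}\label{lem:touch}
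Let $\ell$ be an affine function with $V_\theta(g)\ge\ell(\theta)$ for all $\theta\in\Theta'$. Then $\nu_\theta(\mu)>\ell(\theta)$ for every nonconstant term $\mu$ of $g$ and every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
The function $\nu_\theta(\mu)-\ell(\theta)$ is concave and nonnegative on the open interval $\Theta$. If it had a zero, it would vanish identically. But by \eqref{eq:slopes} it has a break at $\theta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Suppose that $\X$ is the strict transform of $\X_0$ under a sequence of toric modifications $\P_n\to\dots\to\P_0=\AA^2$. Let $z_i\in\P_i$ be the image of $z$, and $W_i\supset A$ its formal fiber. We show by induction that $\Omega\subset W_i$. For $i=0$ this follows from \eqref{eq:slopes}.

Assume that $\Omega\subset W_i$. Let $\xi,\eta$ be the coordinates of a chart at $z_i$ in which $\P_{i+1}\to\P_i$ is given by a subdivision. For $\theta\in\Theta'$, the circle $v(T)=\theta$ reduces in $\mathbb B_\theta$ to the curve parametrized, up to constant factors, by $(T^2,T^{-2})$ or by $(T,T^{-3})$. This is a closed curve on which $x$ is a nonconstant unit, so it is not an image of $\AA^1$. By Lemma \ref{lem:lines}, the initial forms of $\xi$ and $\eta$ do not vanish identically on it. Hence
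\begin{equation}\label{eq:norms}
V_\theta(\xi)=\nu_\theta(\xi),\qquad V_\theta(\eta)=\nu_\theta(\eta)\qquad(\theta\in\Theta').
\end{equation}
If $\xi$ has no zero on $A$, then $\nu_\theta(\xi)$ is affine in $\theta$. By \eqref{eq:norms} and Lemma \ref{lem:touch}, the constant term of $\xi$ then dominates on every $\mathbb B_\theta$, so $\xi$ is a unit on $\Omega$. The same applies to $\eta$.

Let $\sigma'$ be a cell of the subdivision with $z_{i+1}\in\Spec A_{\sigma'}$, and let $\mu=c'\xi^r\eta^s$ be a term of $A_{\sigma'}$. A coordinate can occur in $\mu$ with negative exponent only if it is invertible in $A_{\sigma'}\otimes K$. It then has no zero on $A$, and so it is a unit on $\Omega$. Hence $\mu$ is analytic on $\Omega$, and \eqref{eq:norms} gives $V_\theta(\mu)=\nu_\theta(\mu)\ge0$. By Lemma \ref{lem:touch} with $\ell=0$, the function $\mu$ has the same residue at all points of $\Omega$. These terms generate $A_{\sigma'}$, so all points of $\Omega$ specialize to the same point of $\P_{i+1}$. This point is $z_{i+1}$, because $\Omega$ meets $A$. The induction is complete.

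Since $\X$ is a closed subscheme of $\P_n$, there is an element $g$ of the maximal ideal of $\OO_{\P_n,z_n}$ which restricts to a uniformizer on the branch of $\X_s$ belonging to the end $\theta_-$. Then
\begin{equation}\label{eq:slopeone}
\nu_\theta(g)=\theta-\theta_-\qquad\text{for $\theta$ close to $\theta_-$}.
\end{equation}
On the other hand, $g$ is analytic and has positive valuation on $\Omega\subset W_n$. So all its terms $\mu=c'x^iy^j$ satisfy $\nu_\theta(\mu)>0$ for $\theta\in\Theta'$. For $\theta_-<\theta\le0$, formula \eqref{eq:slopes} gives
\[
\nu_\theta(\mu)=a_\mu+2(i-j)(\theta-\theta_-),
\]
where the numbers $a_\mu\ge0$ lie in a discrete subgroup $a_0\ZZ\subset\QQ$, with $a_0>0$. If $a_\mu=0$, then $i-j\ge1$. If $a_\mu>0$, then $\nu_0(\mu)\ge0$ implies $\nu_\theta(\mu)\ge a_0\theta/\theta_-$. Therefore
\[
\nu_\theta(g)\ge V_\theta(g)\ge2(\theta-\theta_-)
\]
for all $\theta\in\Theta'$ close to $\theta_-$. This contradicts \eqref{eq:slopeone} and proves Theorem \ref{thm:counter}.\qed

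\end{document}
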